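\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{xspace,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,leftmargin=2.6em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\textsc{Pinwheel Packing}\xspace}
\newcommand{\CDP}{\textsc{Compact Dense Pinwheel Packing}\xspace}
\newcommand{\SD}{\textsc{Succinct Tripartite Dicut}\xspace}
\newcommand{\dens}{\operatorname{dens}}

\title{Dense Pinwheel Packing with Multiplicities Is NEXP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \PP, one task runs in each time slot, and a task of period $a$ must run at
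least once in any $a$ consecutive slots. An instance is \emph{dense} if the
reciprocals of its periods sum to one. The \emph{compact encoding} lists each
period once, with its multiplicity in binary.

We prove that the dense problem is NEXP-complete in the compact encoding, even
if the periods are squarefree and at most four of them are repeated. It
therefore lies outside NP, unconditionally. The previous lower bound was
NP-hardness. We also show that the complexity is governed by the number of
primes dividing the periods. A feasible instance of length $N$ that involves
$\omega$ primes has a certificate of length $N^{O(\omega)}$. For a fixed finite
set of primes, the problem is in P if the set has at most two elements, and is
NP-complete otherwise. In particular, it is NP-complete for periods
$2^a3^b5^c$, and this remains true when the tasks are listed one by one.
\end{abstract}

\section{Introduction}

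Holte, Mok, Rosier, Tulchinsky, and Varvel~\cite{Holte} posed \PP in 1989. The
input is a finite collection of tasks with positive integer periods. One asks
for an infinite schedule, with one task per slot, in which a task of period $a$
is never absent from $a$ consecutive slots. The \emph{density}, which is the sum
of the reciprocals of the periods, cannot exceed one in a feasible instance.
When it equals one, every task must recur at exactly its period. The dense
problem thus asks which multisets of integers are the moduli of a partition of
$\Z$ into residue classes, that is, of an \emph{exact covering system}.

There are three usual ways to present such a multiset. One may list the tasks
individually, with periods in unary or in binary. Or one may use the
\emph{compact encoding}, which gives each period and its multiplicity in binary.
The compact encoding goes back to~\cite{Holte}, and it is the natural one when
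many tasks are alike.

The two explicit encodings are now understood. The dense problem is in NP,
since one can guess a residue for each task. Kleinberg and Mishra~\cite{KM}
proved it NP-hard for binary periods. Kobayashi, Lin, and
Swernofsky~\cite{KLS} proved it NP-hard for unary periods, confirming a
conjecture of Kawamura and Soejima~\cite{KS}. Without the density restriction,
the problem with binary periods is PSPACE-complete, by a recent theorem of
Fotakis et al.~\cite{Fotakis}. Their hard instances have density below one.

For the compact encoding, NP-hardness was already claimed in~\cite{Holte}. A
proof appeared in~\cite{BLT}, Jacobs and Longo~\cite{JL} found an error in it,
and a correct proof is given in~\cite{KM}. Here a list of residues can be
exponentially long, so it only places the dense problem in NEXP. To our
knowledge, nothing between NP-hardness and this upper bound was known. One might
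hope for short certificates, since high-multiplicity bin packing has
them~\cite{ES}. We show that the trivial upper bound is the right one.

\begin{theorem}[Main theorem]\label{thm:main}
\CDP is NEXP-complete under polynomial-time many-one reductions. This holds even
if all periods are squarefree and at most four periods have multiplicity greater
than one.
\end{theorem}

Unlike the earlier hardness results, this gives a lower bound that needs no
complexity assumption. Throughout, $N$ is the input length.

\begin{corollary}\label{cor:lower}
For some $\varepsilon>0$, \CDP is not in $\mathrm{NTIME}(2^{N^\varepsilon})$.
Moreover, unless $\mathrm{NEXP}=\Sigma_2^p$, there is no polynomial $f$ such that
every feasible dense instance has a schedule computed by a Boolean circuit of
size $f(N)$.
\end{corollary}

Our hard instances involve many primes. The second theorem shows that this is
unavoidable, and classifies the problem over every fixed finite set of primes.

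\begin{theorem}[Dependence on the primes]\label{thm:primes}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item \CDP can be decided in nondeterministic time $N^{O(\omega)}$, where
$\omega\ge1$ is the number of distinct primes dividing the periods.
\item For any two fixed primes $p,q$, its restriction to periods $p^aq^b$ is in P.
\item For any three fixed distinct primes $p,q,r$, its restriction to periods
$p^aq^br^c$ is NP-complete, even if the tasks are listed individually with binary
periods.
\end{enumerate}
\end{theorem}

We do not know whether the exponent in (a) must be linear in $\omega$. The
explicit-list case of (b) is essentially the algorithm of Yin et al.~\cite{Yin}
for two-channel prefix codes. We give a short recurrence that also handles
multiplicities. Part (c) strengthens the NP-hardness theorem of~\cite{KM}, whose
reduction, like that of~\cite{KLS}, uses an unbounded number of primes.

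The reduction for Theorem~\ref{thm:main} starts from an exponentially large
digraph described by circuits. Each variable of the circuits receives a prime.
Polynomially many single tasks name the residues modulo these primes and occupy
the patterns on which a gate computes incorrectly. Any task that avoids them
must spell out an arc of the digraph. Three periods of huge multiplicity then
select exponentially many arcs. Tasks that should not interact share a private
factor, called a \emph{marker} as in~\cite{KLS}. Shared private primes go back
to the reductions from graph coloring for periodic maintenance; see~\cite{BBNS}.
Our markers are exponentially large, so the extra room they create cannot
compensate for even one missing arc.

\paragraph{Organization.}
Section~\ref{sec:model} restates the problem in terms of residue classes.
Section~\ref{sec:reduction} presents the source problem and the reduction, which
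Sections~\ref{sec:sound}--\ref{sec:size} analyze.
Sections~\ref{sec:cert}--\ref{sec:three} prove the three parts of
Theorem~\ref{thm:primes}. Appendix~\ref{app:source} shows that the source problem
is NEXP-hard.

\section{The compact language and exact packings}\label{sec:model}

\subsection{Instances and feasibility}

A \emph{compact instance} is a list $A=((a_1,n_1),\dots,(a_d,n_d))$ of pairs of
positive integers in binary, with distinct $a_i$. It stands for $n_i$ tasks of
period $a_i$, for each $i$. Put
\[
  \dens(A)=\sum_{i=1}^d\frac{n_i}{a_i},\qquad
  L=\operatorname{lcm}(a_1,\dots,a_d).
\]
Since $L\le2^N$, both numbers can be computed in polynomial time. The instance is
\emph{feasible} if some map from $\Z$ to the tasks takes each task of period $a$
as a value on every interval of $a$ integers. \CDP is the set of feasible compact
instances of density one.

\subsection{Rigidity and padding}

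Let $[s]_a=s+a\Z$. By the Chinese remainder theorem,
\begin{equation}\label{eq:crt}
  [s]_a\cap[s']_b=\varnothing
  \quad\Longleftrightarrow\quad
  s\not\equiv s'\pmod{\gcd(a,b)}.
\end{equation}
An \emph{exact packing} gives each task a residue class modulo its period, so
that the classes are pairwise disjoint. An instance that has one is
\emph{packable}. Its density is then at most one.

\begin{lemma}[Rigidity~\cite{Holte}; see also {\cite[Lemma~2.2]{KLS}}]\label{lem:rigid}
An instance of density one is feasible if and only if it is packable.
\end{lemma}

The next observation is also used in~\cite{KM}.

\begin{lemma}[Padding]\label{lem:pad}
Let $\dens(A)\le1$, and add $L(1-\dens(A))$ tasks of period $L$ to $A$. The
resulting dense instance is feasible if and only if $A$ is packable.
\end{lemma}

\begin{proof}
An exact packing of $A$ leaves precisely $L(1-\dens(A))$ classes modulo $L$
unused, and the new tasks can take these. Conversely, an exact packing of the
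larger instance restricts to one of $A$. Now apply Lemma~\ref{lem:rigid}.
\end{proof}

There are at most $2^N$ tasks. Guessing all residues and testing each pair by
\eqref{eq:crt} shows that \CDP is in NEXP.

\section{Source problem and reduction}\label{sec:reduction}

\subsection{The source problem}

A set of arcs in a digraph is \emph{free} if no vertex is both the head of an arc
in the set and the tail of an arc in the set. Equivalently, the set is contained
in a directed cut. Indices $t$ below are read modulo three.

\begin{definition}
An instance $I$ of \SD consists of a binary integer $K\ge1$ and Boolean circuits
$C_0,C_1,C_2$, each with $2h\ge2$ inputs. Let $V_0,V_1,V_2$ be disjoint copies of
$\{0,1\}^h$, called \emph{layers}, and let
\[
  E_t=\{(x,y)\in V_t\times V_{t+1}:C_t(x,y)=1\}.
\]
The question is whether there are sets $F_t\subseteq E_t$, each of size $K$,
such that $F_0\cup F_1\cup F_2$ is free.
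\end{definition}

\begin{theorem}\label{thm:source}
\SD is NEXP-hard.
\end{theorem}

The proof, a local reduction from \textsc{Succinct 3SAT}, is in
Appendix~\ref{app:source}.

\subsection{The reduction}

Take disjoint sets $X_0,X_1,X_2$ of $h$ Boolean variables each. Regard $X_t$ and
$X_{t+1}$ as the inputs of $C_t$, and introduce a new variable for every gate of
every circuit. Let $\Phi_t$ be the usual CNF formula stating that each gate of
$C_t$ computes correctly and that the output is $1$. We discard tautological
clauses. Let $S_t$ consist of $X_t$, $X_{t+1}$, and the gate variables of $C_t$.
The assignments to $S_t$ that satisfy $\Phi_t$ correspond bijectively to the arcs
of $E_t$, and
\begin{equation}\label{eq:shared}
  S_t\cap S_{t+1}=X_{t+1}.
\end{equation}
Give the variables distinct primes $p_i$, using the smallest ones.

The tasks are divided into \emph{kinds}. Each kind $\kappa$ has a set $S_\kappa$
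of variables, its \emph{support}.
\begin{itemize}
\item For each variable $i$ and each $c\in\{0,\dots,p_i-1\}$, there is a
\emph{palette} kind $(i,c)$ with support $\{i\}$.
\item For each $t$ and each clause of $\Phi_t$, there is a \emph{guard} kind
$\gamma$. Its support is the set of variables in the clause. Let
$f_\gamma:S_\gamma\to\{0,1\}$ be the assignment that falsifies the clause.
\item For each $t$, there is an \emph{arc} kind $t$ with support $S_t$.
\end{itemize}
The following unordered pairs of kinds are \emph{rivals}:
\begin{enumerate}[label=(R\arabic*)]
\item $(i,c)$ and $(i,c')$, where $c\ne c'$;
\item a guard $\gamma$ and $(i,c)$, where $i\in S_\gamma$ and $c\ne f_\gamma(i)$;
\item an arc kind $t$ and $(i,c)$, where $i\in S_t$ and $c\ge2$;
\item an arc kind $t$ and a guard of $\Phi_t$;
\item two different arc kinds.
\end{enumerate}
Let $k$ be the number of kinds. Every other unordered pair of distinct kinds
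$\kappa,\lambda$ receives a \emph{marker} $M_{\kappa\lambda}$. It is a product of
$\lceil\log_2(Kk)\rceil+1$ distinct primes that are used nowhere else, so
\begin{equation}\label{eq:large}
  M_{\kappa\lambda}>Kk.
\end{equation}
Write $\mathcal M(\kappa)$ for the set of markers of the pairs containing
$\kappa$. The instance $A(I)$ contains $n_\kappa$ tasks of period $a_\kappa$ for
each kind $\kappa$, where
\[
  a_\kappa=\prod_{i\in S_\kappa}p_i\prod_{M\in\mathcal M(\kappa)}M,
  \qquad
  n_\kappa=
  \begin{cases}
    K\prod_{M\in\mathcal M(\kappa)}(M-1)&\text{if $\kappa$ is an arc kind},\\
    1&\text{otherwise}.
  \end{cases}
\]
Rivals share no marker. Hence
\begin{equation}\label{eq:rival}
  \gcd(a_\kappa,a_\lambda)=\prod_{i\in S_\kappa\cap S_\lambda}p_i
  \qquad\text{if $\kappa$ and $\lambda$ are rivals}.
\end{equation}

\section{Soundness}\label{sec:sound}

Fix an exact packing of $A(I)$. By (R1), \eqref{eq:crt}, and \eqref{eq:rival},
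the $p_i$ palette tasks of a variable $i$ have different residues modulo $p_i$.
They therefore use every residue once. For any task whose support contains $i$,
define its \emph{value at $i$} to be the unique $c$ such that the task agrees
modulo $p_i$ with the palette task $(i,c)$. Then \eqref{eq:crt} and
\eqref{eq:rival} give the following rule.
\begin{quote}
Two tasks of rival kinds have different values at some variable common to their
supports.
\end{quote}

\begin{lemma}[Every arc task names an arc]\label{lem:names}
The values of a task of kind $t$ form a Boolean assignment to $S_t$ that
satisfies $\Phi_t$.
\end{lemma}

\begin{proof}
By (R2), the value of a guard $\gamma$ at $i\in S_\gamma$ differs from every
$c\ne f_\gamma(i)$. So the values of $\gamma$ are given by $f_\gamma$. By (R3),
all values of a task of kind $t$ lie in $\{0,1\}$. By (R4), they differ from
$f_\gamma$ somewhere on $S_\gamma$, for every guard $\gamma$ of $\Phi_t$. Thus
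they satisfy every clause.
\end{proof}

Let $F'_t\subseteq E_t$ be the set of arcs named by the tasks of kind $t$.

\begin{lemma}[Enough arcs are named]\label{lem:many}
We have $|F'_t|\ge K$.
\end{lemma}

\begin{proof}
An arc determines the values of all gates. Hence tasks of kind $t$ that name the
same arc agree modulo $\prod_{i\in S_t}p_i$. Since they are distinct modulo $a_t$,
there are at most $\prod_{M\in\mathcal M(t)}M$ of them. Using
$|\mathcal M(t)|<k$ and \eqref{eq:large}, we get
\[
  |F'_t|\ge K\prod_{M\in\mathcal M(t)}\Bigl(1-\frac1M\Bigr)
  \ge K\Bigl(1-\sum_{M\in\mathcal M(t)}\frac1M\Bigr)>K-1.\qedhere
\]
\end{proof}

\begin{proposition}[Soundness]\label{prop:sound}
If $A(I)$ is packable, then $I$ is a YES-instance.
\end{proposition}

\begin{proof}
By (R5) and \eqref{eq:shared}, a task of kind $t$ and a task of kind $t+1$ have
different values somewhere on $X_{t+1}$. In other words, the head of an arc of
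$F'_t$ is never the tail of an arc of $F'_{t+1}$. So $F'_0\cup F'_1\cup F'_2$ is
free. By Lemma~\ref{lem:many}, we can keep exactly $K$ arcs from each $F'_t$.
\end{proof}

\section{Completeness}\label{sec:complete}

\begin{proposition}[Completeness]\label{prop:complete}
If $I$ is a YES-instance, then $A(I)$ is packable.
\end{proposition}

\begin{proof}
Let $F_0,F_1,F_2$ be a solution. By the Chinese remainder theorem, we may specify
the class of a task by its residues modulo the primes of its support and modulo
its markers.

\paragraph{Assignment of the residues.}
The palette task $(i,c)$ has residue $c$ modulo $p_i$. A guard $\gamma$ has
residue $f_\gamma(i)$ modulo $p_i$ for each $i\in S_\gamma$. If a marker joins two
such single tasks, they receive the residues $0$ and $1$ modulo that marker, in
either order. If a marker joins a single task to an arc kind, the single task
receives the residue $0$. By (R5), no marker joins two arc kinds.

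There are exactly $n_t$ ways to choose an arc of $F_t$ together with a nonzero
residue modulo each $M\in\mathcal M(t)$. We use one task of kind $t$ for each
choice. Its residues modulo the primes $p_i$, $i\in S_t$, are given by the
satisfying assignment of $\Phi_t$ that corresponds to the arc.

\paragraph{Disjointness.}
Two tasks of the same kind have different residues modulo their common period.
Two tasks of distinct kinds that are not rivals differ modulo their common
marker. Rivals differ modulo some common prime $p_i$. For (R1)--(R3) this is
immediate. For (R4) it holds because a satisfying assignment of $\Phi_t$ does not
extend $f_\gamma$. For (R5) it holds because $F_0\cup F_1\cup F_2$ is free. In
every case the two classes are disjoint by \eqref{eq:crt}.
\end{proof}

\section{Output size and proof of the main theorem}\label{sec:size}

The number of variables is polynomial in $|I|$. So are the primes $p_i$, and
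hence so is $k$. The markers use $O(k^2\log(Kk))$ further primes, which we again
take as small as possible. Every $a_\kappa$ and $n_\kappa$ is a product of
polynomially many numbers of polynomial bit length. Therefore $A(I)$ can be
written in compact form in polynomial time.

All periods are squarefree. They are also distinct. Indeed, a marker divides the
periods of exactly two kinds, and every kind has at least two markers. A palette
kind has markers with the palette kinds of the other variables, a guard of
$\Phi_t$ has markers with the arc kinds $t\pm1$, and an arc kind has markers with
all kinds $(i,0)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership was shown in Section~\ref{sec:model}. For hardness we use
Theorem~\ref{thm:source}. By Propositions~\ref{prop:sound}
and~\ref{prop:complete}, $I$ is a YES-instance exactly when $A(I)$ is packable.
If $\dens(A(I))>1$, it is not packable, and we output the infeasible dense
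instance with periods $2,3,6$. Otherwise we output the padded instance of
Lemma~\ref{lem:pad}. Its additional period $L$ is squarefree, and only $L$ and
the three arc periods can be repeated.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
By the nondeterministic time hierarchy theorem~\cite{SFM}, some language in NEXP
is outside $\mathrm{NTIME}(2^n)$. Its reduction to our problem has output length
$O(n^c)$ for some $c$. The first claim follows with $\varepsilon=1/(2c)$.

For the second claim, a circuit \emph{computes a schedule} if it maps each
$s\in\{0,\dots,L-1\}$ to the name $(i,j)$, $1\le j\le n_i$, of the task occupying
$[s]_L$ in an exact packing. Suppose that all outputs of a circuit are valid
names, and that any two inputs with the same output $(i,j)$ are congruent modulo
$a_i$. Then each task $(i,j)$ receives at most $L/a_i$ inputs. At density one,
equality must hold for every task, so the circuit computes a schedule. The
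converse is clear, and the condition can be tested in coNP. Circuits of size
$f(N)$ would thus put an NEXP-complete problem in $\Sigma_2^p$.
\end{proof}

\section{Short certificates for few primes}\label{sec:cert}

Let $A$ be dense, and write $L=\prod_\ell\ell^{e_\ell}$. We identify a residue
modulo $L$ with a tuple of words, one for each prime $\ell\mid L$. The
\emph{$\ell$-coordinate} is the word of $e_\ell$ base-$\ell$ digits of the residue
modulo $\ell^{e_\ell}$, least significant digit first. Let $v_\ell(a)$ be the
exponent of $\ell$ in $a$. A \emph{type map} is a map
$\tau:\Z/L\Z\to\{1,\dots,d\}$ such that, for every $i$,
\begin{enumerate}[label=(T\arabic*)]
\item for each $\ell$, membership in $\tau^{-1}(i)$ is unaffected by changing the
digits of the $\ell$-coordinate after the first $v_\ell(a_i)$;
\item $|\tau^{-1}(i)|=Ln_i/a_i$.
\end{enumerate}
Together these say that $\tau^{-1}(i)$ is a union of $n_i$ classes modulo $a_i$.
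So $A$ is feasible if and only if it has a type map.

An \emph{$\ell$-chain} is a sequence $\mathcal P_0,\dots,\mathcal P_{e_\ell}$ in
which $\mathcal P_k$ partitions the words of length $k$, subject to the following
rule. To obtain $\mathcal P_{k+1}$, each block $W\in\mathcal P_k$ is replaced by
the blocks $W\times C$, where $C$ runs through a partition of the digits that may
depend on $W$. The blocks form a rooted tree, whose \emph{leaves} are the blocks
of $\mathcal P_{e_\ell}$. A map is \emph{adapted} to the chain if it depends on the
$\ell$-coordinate only through the leaf containing it. A \emph{substitution at
$\ell$} precomposes a map with a function of the $\ell$-coordinate, leaving the
other coordinates unchanged. Put
\[
  B=2d\lceil\log_2(2L+1)\rceil.
\]
The next proof applies the pigeonhole argument of Eisenbrand and
Shmonin~\cite{ES} one digit at a time.

\begin{lemma}[Compression]\label{lem:compress}
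For every prime $\ell\mid L$, substitutions at $\ell$ can turn any type map into a
type map adapted to an $\ell$-chain with at most $1+e_\ell B$ leaves.
\end{lemma}

\begin{proof}
For a prefix $w$ of the $\ell$-coordinate, the \emph{slab} $\tau_w$ is the
restriction of $\tau$ to the residues with that prefix. We view it as a function
of the remaining digits and the other coordinates. Its \emph{count vector}
$\#\tau_w\in\Z^d$ records how often it takes each value. We build $\mathcal P_k$
by induction, modifying $\tau$ as we go, so that $|\mathcal P_k|\le1+kB$ and words
in one block of $\mathcal P_k$ have equal slabs. The case $k=0$ is trivial, and
the case $k=e_\ell$ is the lemma.

Suppose that $\mathcal P_k$ has been built and $k<e_\ell$. For each block $W$,
group the digits $c$ according to the slab $\tau_{wc}$, which is the same for all
$w\in W$. Let $g_W$ be the number of groups, and call $\sum_W(g_W-1)$ the
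\emph{excess}. If the excess is at most $B$, the groups define the required
$\mathcal P_{k+1}$. It is therefore enough to show that a larger excess can be
reduced.

Pair up groups belonging to the same block, using no group twice. This yields
$s=\sum_W\lfloor g_W/2\rfloor>B/2$ pairs. Let the $j$th pair belong to $W_j$ and
have slabs $\sigma_j,\sigma'_j$, and put
\[
  \delta_j=|W_j|\,(\#\sigma'_j-\#\sigma_j).
\]
Different groups occupy disjoint parts of $\Z/L\Z$. Hence every subset sum of the
$\delta_j$ lies in $[-L,L]^d$. Since $2^s>(2L+1)^d$, two different subsets have
the same sum. Remove their common elements, and interchange $\sigma_j$ with
$\sigma'_j$ for the indices in one of them. We obtain a nonempty set $J$ with
$\sum_{j\in J}\delta_j=0$.

Let $\mu$ be the least size of the group of $\sigma_j$, over $j\in J$. For each
$j\in J$, choose $\mu$ digits $c$ from that group, and overwrite $\tau_{wc}$ by
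$\sigma'_j$ for all $w\in W_j$. At least one group disappears and none is created,
so the excess decreases. Words in a block of $\mathcal P_k$ still have equal
slabs.

It remains to check that the new map is a type map. The total count vector
changes by $\mu\sum_{j\in J}\delta_j=0$, which gives (T2). The operation is a
substitution at $\ell$ that alters only digit $k+1$, as a function of the first
$k+1$ digits. Any substitution at $\ell$ preserves (T1) for the other primes. Now
consider (T1) for $\ell$, and put $v=v_\ell(a_i)$. If $v\le k$, the set
$\tau^{-1}(i)$ is unchanged. If $v>k$, words that agree in their first $v$ digits
are sent to words that agree in their first $v$ digits. In both cases (T1) is
preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}(a)]
Let $A$ be feasible and dense. Apply Lemma~\ref{lem:compress} to each prime in
turn. A substitution at one prime preserves adaptedness at the others. We thus
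obtain a type map adapted to $\omega$ chains, each with $O(N^3)$ leaves.

The certificate contains the factorization of $L$ and the $\omega$ trees. The edge
from $W$ to $W\times C$ is labeled by $|C|$. The certificate also contains the
table of values of $\tau$ on all tuples of leaves. Its length is $N^{O(\omega)}$.

The verifier checks the density and the factorization. It checks that all leaves
of the $\ell$-tree have depth $e_\ell$, and that the labels below each internal
node are positive and sum to $\ell$. Any such labeled tree comes from a chain. The
size of a leaf is the product of the labels above it, so (T2) can be checked from
the table. Finally, two leaves contain words with the same first $v$ digits
exactly when they have the same ancestor at depth $v$. Hence (T1) says that a
table entry $i$ persists when the $\ell$-leaf is replaced by any leaf with the
same ancestor at depth $v_\ell(a_i)$. All checks take time $N^{O(\omega)}$.
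\end{proof}

\section{Two primes}\label{sec:two}

Let the periods be among the numbers $p^aq^b$ with $0\le a\le\alpha$ and
$0\le b\le\beta$, where $\alpha,\beta\le N$. Let $n_{a,b}\ge0$ be the multiplicity
of $p^aq^b$, and put $D(a,b)=\sum_{j\le a}n_{j,b}\,p^{a-j}$. For increasing $b$ and
decreasing $a$, define
\[
  G(a,b)=\begin{cases}p^a&\text{if }b=0,\\ q\,U(a,b-1)&\text{if }b>0,\end{cases}
  \qquad
  U(a,b)=\min\bigl\{G(a,b)-D(a,b),\ \lfloor U(a+1,b)/p\rfloor\bigr\}.
\]
The second term of the minimum is omitted when $a=\alpha$. This table can be
computed in polynomial time, so the next proposition proves
Theorem~\ref{thm:primes}(b).

\begin{proposition}
The instance is packable if and only if $U(a,b)\ge0$ for all $a,b$.
\end{proposition}

\begin{proof}
Fix an exact packing. Let $F(a,b)$ count the classes modulo $p^aq^b$ that avoid
all tasks of $q$-exponent at most $b$. The number that avoid all tasks of
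$q$-exponent less than $b$ is $p^a$ if $b=0$, and is $qF(a,b-1)$ otherwise. Of
these classes, $D(a,b)$ lie inside tasks of period $p^jq^b$ with $j\le a$. Also
$pF(a,b)\le F(a+1,b)$. Induction now gives $U(a,b)\ge F(a,b)\ge0$.

Conversely, suppose that the table is nonnegative. With $U(-1,b)=0$, the numbers
$u_{a,b}=U(a,b)-pU(a-1,b)$ are nonnegative, and
$\sum_{j\le a}u_{j,b}\,p^{a-j}=U(a,b)$. In round $b$ we place the tasks of
$q$-exponent $b$ and reserve $u_{a,b}$ further classes modulo $p^aq^b$ for each
$a$, keeping all these classes disjoint.

Round $0$ works inside the single class $\Z$. For $b>0$, round $b$ works inside
the classes reserved in round $b-1$, each split into $q$ parts. In either case,
the working classes of $p$-exponent at most $a$ contain $G(a,b)$ classes modulo
$p^aq^b$. For $a=0,\dots,\alpha$ in turn, choose $n_{a,b}+u_{a,b}$ of these outside
the classes already chosen in this round. This is possible because
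\[
  \sum_{j\le a}(n_{j,b}+u_{j,b})\,p^{a-j}=D(a,b)+U(a,b)\le G(a,b).\qedhere
\]
\end{proof}

\section{Three primes}\label{sec:three}

Fix distinct primes $p,q,r$. Choose constants $P,Q,R$, which are powers of $p,q,r$
respectively, such that
\begin{equation}\label{eq:bases}
  P\ge q+2,\qquad P<Q\le qP,\qquad R\ge2(Q+1).
\end{equation}
All periods in this section are \emph{monomials} $P^xQ^yR^z$. The \emph{level} of
such a monomial is $x+y+z$. The monomials of one level form a planar lattice, in
which we shall draw a planar constraint graph.

\subsection{The source problem and its drawing}

Consider a planar cubic graph whose vertices are labeled \textsc{or} or
\textsc{and}, with one distinguished edge at each \textsc{and} vertex. An
orientation is \emph{legal} if every \textsc{or} vertex has an incoming edge, and
at every \textsc{and} vertex the distinguished edge is incoming or both other
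edges are. Hearn and Demaine~\cite[Section~5.1]{HD} proved that deciding whether a
legal orientation exists is NP-complete. The answer is unchanged if edges are
subdivided by \textsc{or} vertices of degree two.

\begin{lemma}[Drawing]\label{lem:draw}
In polynomial time one can find a subdivision $H$ of the graph, with no two
\textsc{and} vertices adjacent, and monomials $g_e$ and $a_v$ for its edges and
vertices, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the $g_e$ are distinct, have a common level $n$, and are divisible by $PQR$;
\item $g_e$ divides $a_v$ if and only if $v\in e$;
\item the \emph{weights} $w(v,e)=a_v/g_e$ at the two ends of an edge are different
members of $\{P,Q,R\}$;
\item at an \textsc{and} vertex, the distinguished edge has weight $R$ and the
other two edges have weights $P$ and $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw the graph on a square grid of polynomial size, with edges as internally
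disjoint grid paths~\cite{Valiant}. Refine the grid by a constant factor, and
reroute the three edges inside a small square around each vertex so that they
leave to the left, downward, and to the right. By winding the edges around the
vertex, we can send any prescribed edge to the right. At \textsc{and} vertices we
do this for the distinguished edge. Now scale the drawing by two. After this, any
two drawn grid points at distance one are joined by a drawn unit segment.

Take the drawn grid points as vertices and the unit segments as edges. The
\emph{anchor} of a segment is its left or lower end. Two segments have the same
anchor only at a bend $v$ whose segments go right and up. Delete each such $v$,
and merge its two segments into one edge with anchor $v$. This defines $H$.
Anchors are now distinct. Moreover, if $e$ has anchor $(x,y)$, then the vertices
of $H$ among
\begin{equation}\label{eq:triple}
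  (x,y),\qquad(x+1,y),\qquad(x,y+1)
\end{equation}
are exactly the two ends of $e$.

Translate the drawing so that all coordinates are positive, and choose $n$ larger
than every coordinate sum. For an edge $e$ with anchor $(x,y)$ and a vertex
$v=(x',y')$, put
\[
  g_e=P^xQ^yR^{n-x-y},\qquad a_v=P^{x'}Q^{y'}R^{n+1-x'-y'}.
\]
Then $g_e\mid a_v$ exactly when $v$ is one of the points \eqref{eq:triple}, and the
quotient is $R$, $P$, or $Q$, respectively. All four properties follow.
\end{proof}

\subsection{Forcing the containers}

Let $\mathcal C$ be a multiset of monomials, called \emph{containers}. A list of
tasks \emph{fits} $\mathcal C$ if each task can be assigned to a container dividing
its period, so that in every container $g$ the quotients of the periods by $g$ are
packable. We think of each container $g$ as a separate residue class modulo $g$.
In particular, a list is packable exactly when it fits $\{1\}$. We write $+$ for
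the union of multisets.

\begin{lemma}[Cancel and split]\label{lem:rules}
Let $A$ be a list of monomials, and let $g$ be a monomial.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $A+\{g\}$ fits $\mathcal C+\{g\}$ if and only if $A$ fits $\mathcal C$.
\item Let $T\in\{P,Q,R\}$ and $k\ge1$, and suppose that no member of $\mathcal C$
divides $gT^k$. Let $\mathcal C'$ consist of $T-1$ copies of each of
$gT,\dots,gT^k$. Then $A+\{gT^k\}$ fits $\mathcal C+\{g\}$ if and only if $A$ fits
$\mathcal C+\mathcal C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the extra task lies in the extra container, it fills that container.
Otherwise it occupies a class modulo $g$ elsewhere. Remove it, and move the
contents of the extra container into that class. The converse is clear.

(ii) The extra task must lie in the container $g$. After dividing by $g$ and
translating, we may assume that it occupies $[0]_{T^k}$. The complement of this
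class is partitioned by the classes $[cT^{j-1}]_{T^j}$ with $1\le c<T$ and
$1\le j\le k$. This proves the ``if'' direction. For the other direction, let
$[s]_b$ be the class of another task in this container. Since $b$ is a monomial,
$\gcd(b,T^k)=T^m$ for some $m\le k$. By \eqref{eq:crt}, $T^m\nmid s$. So $[s]_b$
lies inside a single class of the partition, with $j\le m$.
\end{proof}

\begin{lemma}[Frame]\label{lem:frame}
In polynomial time one can list tasks $\mathcal F$ of density $1-\sum_e1/g_e$ such
that, for every list $A$ of monomials, $\mathcal F+A$ is packable if and only if
$A$ fits $\{g_e:e\in E(H)\}$.
\end{lemma}

\begin{proof}
Start with the single container $1$. We repeatedly add a task to $\mathcal F$ and
apply Lemma~\ref{lem:rules}. To \emph{keep} some of the containers produced by a
split means to cancel all the others by part~(i).

Split $1$ with the task $P^n$, and keep one container $P^x$ for each first
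coordinate $x$ of an anchor. Process these $x$ in increasing order, as follows.
\begin{enumerate}
\item Split $P^x$ with the task $P^xQ^{n-x}$. Keep one container $P^xQ^y$ for each
anchor $(x,y)$.
\item For these $y$ in increasing order, let $e$ have anchor $(x,y)$. Split
$P^xQ^y$ with the task $g_e$, and keep one container $g_e$.
\end{enumerate}
We check the hypothesis of part~(ii). At each of these splits, every other
container has the form $P^{x'}$ with $x'>x$, or $P^xQ^{y'}$ with $y'>y$ (in step~2
only), or $g_{e'}$ for an earlier edge $e'$. The first two forms do not divide the
splitting task. Neither does the third, because it has the same level $n$ as the
task and is different from it.

At the end the containers are exactly the $g_e$. Each step lowers the sum of the
reciprocals of the containers by the density of the added task. There are
$O(|E(H)|)$ splits, each followed by $O(n)$ cancellations.
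\end{proof}

\subsection{The reduction}

Let $n_v=Q+1$ if $v$ is an \textsc{and} vertex, and let $n_v=1$ otherwise. For
$v\in e$, define an \emph{allowance} $k(v,e)$. It is $1$ at an \textsc{or} vertex.
At an \textsc{and} vertex it is $P-1$, $Q+2-P$, or $Q+1$, according as $w(v,e)$ is
$P$, $Q$, or $R$.

At an \textsc{or} vertex, $k(v,e)/w(v,e)\le1/P$. At an \textsc{and} vertex,
$k(v,e)/w(v,e)\le1-1/P$ by \eqref{eq:bases}; for weight $Q$ this uses
$Q\le P(P-2)$. Every edge has an \textsc{or} end, and hence
\[
  \rho_e:=1-\sum_{v\in e}\frac{k(v,e)}{w(v,e)}\ge0.
\]
Put $M=PQR$. The list $\mathcal D$ contains:
\begin{itemize}
\item for each vertex $v$, $n_v$ \emph{demand} tasks of period $a_v$;
\item for each vertex $v$, $M\bigl(\sum_{e\ni v}k(v,e)-n_v\bigr)$ \emph{fillers} of
period $Ma_v$;
\item for each edge $e$, $M\rho_e$ fillers of period $Mg_e$.
\end{itemize}
All these multiplicities are nonnegative integers bounded by a constant, and
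\[
  \dens(\mathcal D)=\sum_v\sum_{e\ni v}\frac{k(v,e)}{a_v}+\sum_e\frac{\rho_e}{g_e}
  =\sum_e\frac1{g_e}.
\]

\begin{proposition}\label{prop:three}
$\mathcal D$ fits $\{g_e:e\in E(H)\}$ if and only if $H$ has a legal orientation.
\end{proposition}

\begin{proof}
Suppose that $\mathcal D$ fits. By Lemma~\ref{lem:draw}(ii), the demands of $v$ lie
in containers of edges incident with $v$. A container cannot hold demands of both
its ends, because their quotients are coprime. Orient $e$ toward $v$ if it holds a
demand of $v$, and orient the remaining edges arbitrarily. Then every vertex has
an incoming edge. The container of $e$ holds at most $w(v,e)$ demands of $v$. So
the $Q+1$ demands of an \textsc{and} vertex use either the distinguished edge or
both other edges. The orientation is therefore legal.

Conversely, take a legal orientation. We can choose integers
$0\le j(v,e)\le k(v,e)$ with $\sum_{e\ni v}j(v,e)=n_v$, where $j(v,e)=0$ unless $e$
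points to $v$. Indeed, the two undistinguished allowances at an \textsc{and} vertex
sum to $Q+1$.

Consider an edge $e$ with head $v$. Place $j(v,e)$ demands of $v$ in its container.
Since $a_v\mid Mg_e$, the rest of the container consists of
$M(1-j(v,e)/w(v,e))$ classes modulo $Mg_e$. For each end $u$ of $e$, set aside
$M(k(u,e)-j(u,e))/w(u,e)$ of these classes, and split each of them into $w(u,e)$
classes modulo $Ma_u$. Exactly $M\rho_e$ classes remain, and they take the fillers
of $e$. Summing over the edges at a vertex $u$, we have produced
$M(\sum_{e\ni u}k(u,e)-n_u)$ classes modulo $Ma_u$. They take the fillers of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}(c)]
Membership in NP follows from part~(a). The list $\mathcal F+\mathcal D$ has
density one. It has polynomially many tasks, whose periods are of the form
$p^aq^br^c$ and have $O(n)$ bits. By Lemmas~\ref{lem:rigid} and~\ref{lem:frame} and
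Proposition~\ref{prop:three}, it is feasible if and only if the source graph has a
legal orientation.
\end{proof}

Binary periods are essential in part~(c). Over a fixed set of primes, a unary
instance of length $N$ has a compact encoding of length $(\log N)^{O(1)}$. By
part~(a), it can be decided deterministically in quasi-polynomial time. So every
proof of strong NP-hardness, such as that of~\cite{KLS}, must use an unbounded
number of primes, unless NP has quasi-polynomial algorithms.

\appendix
\section{NEXP-hardness of Succinct Tripartite Dicut}\label{app:source}

An instance of \textsc{Succinct 3SAT} is a circuit that maps each
$j\in\{0,1\}^m$ to a clause of three literals, over variables indexed by
$\{0,1\}^m$. The question is whether all $2^m$ clauses can be satisfied together.
This problem is NEXP-complete~\cite{PY}; see also~\cite[Section~20.1]{Pap}.

\begin{proof}[Proof of Theorem~\ref{thm:source}]
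We first build a digraph $D$ with three layers, in which every arc leads from some
layer $t$ to layer $t+1$.
\begin{itemize}
\item For each variable $x$, take a directed hexagon $w_{x,0},\dots,w_{x,5}$, with
$w_{x,i}$ in layer $i\bmod3$. Its even vertices are the \emph{ports} of $x$, and
its odd vertices are the ports of $\bar x$. Each literal has one port in each
layer.
\item For each clause $j$, take a directed triangle $c_{j,0},c_{j,1},c_{j,2}$, with
$c_{j,t}$ in layer $t$.
\item Number the literals of clause $j$ by $t=0,1,2$. Add a path of two arcs from
the port of literal $t$ in layer $t+1$, through a new vertex in layer $t+2$, to
$c_{j,t}$.
\end{itemize}
A free set has at most three arcs in each hexagon, at most one in each triangle,
and at most one in each path. Its size is therefore at most $K:=7\cdot2^m$. We
claim that this size is attained if and only if the formula is satisfiable.

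Given a satisfying assignment, choose the hexagon arcs that leave the ports of
true literals. In each clause $j$, pick a true literal $t$. Choose the triangle arc
leaving $c_{j,t}$, the first arc of the path to $c_{j,t}$, and the second arcs of
the other two paths. These $K$ arcs form a free set.

Conversely, a free set of size $K$ attains all the local bounds. In each hexagon
its arcs alternate, so they leave the ports of exactly one literal. Declare that
literal true. Every port of a false literal is then a head. In clause $j$, the
chosen triangle arc leaves some $c_{j,t}$. The path to $c_{j,t}$ cannot use its
second arc, so it uses its first. The port at the start of this path is thus a
tail, and literal $t$ is true. This proves the claim.

Finally, take three disjoint copies of $D$, with their layers shifted by $0$, $1$,
and $2$. If $D$ has a free set of size $K$, its three copies together have exactly
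$K$ arcs leaving each layer. If the three copies have a free set of size $3K$, then
each copy contains $K$ of its arcs. Vertices can be named by $m+O(1)$ bits, with
unused names treated as isolated vertices. Adjacency can be tested with one
evaluation of the given circuit. Hence $C_0,C_1,C_2$ can be constructed in
polynomial time.
\end{proof}

\end{document}
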